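\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\O}{{\mathcal{O}}}
\renewcommand{\i}{{\mathrm{i}}}
\renewcommand{\d}{{\mathrm{d}}}

\begin{document}
\title[Zeros of $\zeta'$ close to the critical line]{Zeros of the derivative of
Riemann's zeta function close to the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the zeros of $\zeta'(s)$ at height $T$ whose real part is less than
$1/2+\nu/\log T$. They form a positive proportion of all the zeros when
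$\nu=1.121$, and, on the Riemann Hypothesis, when $\nu=0.606$. The previous
value, also on the Riemann Hypothesis, was $2.6$.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the distance from the critical line of the zeros of $\zeta'(s)$.
Write $\rho'=\beta'+\i\gamma'$ for the non-real zeros, always counted with
multiplicity. By a theorem of Berndt \cite{Berndt}, the number with
$0<\gamma'\leq T$ is
$$
N_1(T)=\frac{T}{2\pi}\log\frac{T}{4\pi e}+\O(\log T) .
$$
Speiser \cite{Speiser} proved that the Riemann Hypothesis holds if and only if
there are none with $0<\beta'<1/2$. The quantitative form of this equivalence
\cite{LM} underlies Levinson's method, and the zeros lying just to the right of
the line are a source of loss in that method.

Soundararajan \cite{Sound} investigated the zeros on the scale $1/\log T$,
through the function
$$
m^-(\nu)=\liminf_{T\to\infty}\frac{1}{N_1(T)}\,
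\#\Bigl\{\rho' : 0<\gamma'\leq T,\ \beta'\leq\frac12+\frac{\nu}{\log T}\Bigr\} .
$$
He conjectured that $m^-(\nu)>0$ for every $\nu>0$, and, assuming the Riemann
Hypothesis, he proved this for $\nu\geq2.6$. As far as we know, no smaller value
has appeared since.

Zhang \cite{Zhang} showed unconditionally that $m^-(\nu)>0$ when $\nu$ is large
enough. He also deduced the full conjecture from the Riemann Hypothesis together
with the hypothesis that arbitrarily small normalized gaps between zeros of
$\zeta$ occur with positive frequency, and Feng \cite{Feng} obtained a version of
this deduction without the Riemann Hypothesis. The relation between the two
problems was developed by Ki \cite{Ki}, Farmer and Ki \cite{FK} and
Radziwi\l\l\ \cite{Rad}. Gaps that small are not known to exist, and it is also
unknown whether $\liminf(\beta'-1/2)\log\gamma'\leq0$.

Here we detect the zeros of $\zeta'$ directly, without passing through gaps. The
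argument works in short intervals, so we put
$$
N(\nu;T,H)=\#\Bigl\{\rho' : T<\gamma'\leq T+H,\
\beta'<\frac12+\frac{\nu}{\log T}\Bigr\} .
$$
The admissible values of $\nu$ are described by the function
\begin{equation}\label{eq:vartheta}
\vartheta(\nu)=\frac{\arccos\bigl((\nu-1)e^{-\nu}\bigr)}
{\sqrt{e^{2\nu}-(\nu-1)^2}},\qquad \nu>0 .
\end{equation}

\begin{theorem}\label{thm:main}
Fix $0<a\leq1$ and $\nu>0$ with $\vartheta(\nu)<a$, and put $H=T^a$. For each
fixed $\theta$ with $\vartheta(\nu)<\theta<a$, and all large $T$,
\begin{equation}\label{eq:main}
N(\nu;T,H)\gg \min\bigl(1,HT^{-2\theta}\bigr)\,H\log T .
\end{equation}
In particular $N(\nu;T,H)\gg H\log T$ if $\vartheta(\nu)<a/2$. If the Riemann
Hypothesis is true, then $N(\nu;T,H)\gg H\log T$ in the whole range
$\vartheta(\nu)<a$.
\end{theorem}

Since $\vartheta(\nu)\sim\frac{\pi}{2}e^{-\nu}$ as $\nu\to\infty$, every $a>0$
is allowed, with $\nu=\log(1/a)+\O(1)$. For $a=1$ we use the values
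$$
\vartheta(0.606)=0.998\ldots,\qquad \vartheta(1.121)=0.499\ldots
$$
By continuity the theorem applies to slightly smaller $\nu$ as well, and on the
interval $(T/2,T]$ it gives the following.

\begin{corollary}
Unconditionally, $m^-(1.121)>0$ and
$$
\liminf_{\gamma'\to\infty}\,(\beta'-\tfrac12)\log\gamma'<0.606 .
$$
On the Riemann Hypothesis, $m^-(0.606)>0$.
\end{corollary}

The proof turns the zeros in question into the poles of a function of modulus
one on the critical line. If there were no poles, multiplication by this function
would be a contraction on Dirichlet polynomials, and a polynomial with
M\"obius-like coefficients shows that it is not. Resonators of this kind come
from the work on small gaps of Montgomery and Odlyzko \cite{MO} and of Conrey,
Ghosh and Gonek \cite{CGG}. The closest methods are the recent proofs that the
lower limit of the normalized gaps is at most $1/2$. Bondarenko and Heap
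\cite{BH} apply a M\"obius resonator to a quotient of shifted zeta functions.
Durkan and Pearce-Crump \cite{DPC} reduce the resulting prime sums to a Volterra
operator, and suppress the small primes to obtain a positive proportion. We use
all of these ideas. That each pole costs only one dimension is the easy half of
the classical Schur--Takagi theory \cite{AAK}; zeros of $\zeta$ are counted by
a dimension argument in the work of Alp\"oge and Furman \cite{AF}.

A heuristic comparison shows the size of our constant. Two zeros of $\zeta$ at
$x$ times the mean spacing produce, if all other zeros are ignored, a zero of
$\zeta'$ with $(\beta'-1/2)\log\gamma'\approx 2-\sqrt{4-\pi^2x^2}$. This equals
$0.76\ldots$ at $x=1/2$, and $0.606$ corresponds to $x=0.456\ldots$. The
neighbouring zeros do matter, however, and we make no claim about gaps below
one half.

Theorem~\ref{thm:main} falls short of Soundararajan's conjecture, which remains
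open for small $\nu$. The model of characteristic polynomials of random unitary
matrices \cite{Mez,DFFHMP} predicts that $m^-(\nu)\sim\frac{8}{9\pi}\nu^{3/2}$
as $\nu\to0$.

\section{Proofs}

Throughout, $s=\sigma+\i t$, $L=\log T$, $H=T^a$ and $\delta=\nu/L$. Implied
constants may depend on $a,\nu,\theta$, and on the number $\kappa$ and the
function $g$ introduced below. A quantity is \emph{negligible} if it is
$\O(T^{-A})$ for every $A$. We use the mean value theorem \cite{MV} in the form
\begin{equation}\label{eq:MV}
\int_I\Bigl|\sum_{n\leq X}c_nn^{-\i t}\Bigr|^2\d t\ll(|I|+X)\sum_{n\leq X}|c_n|^2 ,
\end{equation}
valid with an absolute constant for every interval $I$.

\subsection{The quotient}

Write the functional equation as $\zeta(s)=\chi(s)\zeta(1-s)$, and set
$$
F(s)=\frac{\zeta'(s+\delta)}{\chi(s)\,\zeta'(1-s+\delta)} .
$$

\begin{lemma}\label{lem:poles}
We have $|F(1/2+\i t)|=1$. Moreover there are $T_1\in(T,T+1)$ and
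$T_2\in(T+H-1,T+H)$ such that $F$ has at most $N(\nu;T,H)$ poles, counted with
multiplicity, in the rectangle
$$
\Rc=\{s : \tfrac12\leq\sigma\leq2,\ T_1\leq t\leq T_2\},
$$
and $|F(s)|\leq\exp(\O(L^2))$ on the horizontal sides of $\Rc$.
\end{lemma}

\begin{proof}
On the critical line $|\chi(s)|=1$, and $1-s+\delta$ is the conjugate of
$s+\delta$. This gives the first statement, and shows that $F$ has no pole on
the line. Since $\chi$ has no non-real zeros or poles, any pole of $F$ in the
upper half-plane is at a point $1+\delta-\beta'+\i\gamma'$, and its order is at
most the multiplicity of $\rho'$. This point is to the right of the critical
line exactly when $\beta'<1/2+\delta$.

Let $s_0=4+\i T$. We have $|\zeta'(4+\i t)|\asymp1$ for all $t$, and
$\zeta'(s)\ll T^{\O(1)}$ for $|s-s_0|\leq24$. By Jensen's formula there are
$\O(L)$ zeros with $|\rho'-s_0|\leq12$, and by \cite[\S3.9, Lemma~$\alpha$]{Titch}
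$$
\frac{\zeta''}{\zeta'}(s)=\sum_{|\rho'-s_0|\leq12}\frac1{s-\rho'}+\O(L),
\qquad |s-s_0|\leq6 .
$$
Choose $T_1\in(T,T+1)$ at a distance $\gg1/L$ from the ordinates of these zeros.
Integrating from $\sigma=4$ gives $\log|\zeta'(\sigma+\i T_1)|=\O(L^2)$ for
$-1\leq\sigma\leq4$. As $1/\chi(s)\ll T^{\O(1)}$, the bound on the lower side
follows. The upper side is treated in the same way.
\end{proof}

To expand $F$, we introduce the Dirichlet series
$$
P_x(s)=-\frac1L\frac{\zeta'}{\zeta}\Bigl(s+\frac xL\Bigr)
=\frac1L\sum_{n\geq2}\frac{\Lambda(n)}{n^{s+x/L}},\qquad |x|\leq\nu,
$$
and, for $k\geq0$,
\begin{equation}\label{eq:Fk}
F_k=\frac{\zeta(s+\delta)}{\zeta(s-\delta)}\,P_\nu P_{-\nu}^k
=\exp\Bigl(-\int_{-\nu}^{\nu}P_x\,\d x\Bigr)P_\nu P_{-\nu}^k .
\end{equation}
The coefficients of $F_k$ are supported on $n\geq2^{k+1}$. On $\sigma=2$ the
absolute values of its terms add up to at most $(C/L)^{k+1}$, for a constant $C$.

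\begin{lemma}\label{lem:expansion}
For $\sigma=2$ and $T\leq t\leq2T$ we have $F(s)=\sum_{k\geq0}A_k(s)F_k(s)$. The
functions $A_k$ are analytic for $0\leq\sigma\leq T$, $T\leq t\leq2T$, and there
\begin{equation}\label{eq:Ak}
A_k(s)=e^{\nu}\exp\Bigl(\O\Bigl(\frac{k+1}{L}\Bigr)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell=-\chi'/\chi$. The derivative of the functional equation reads
$\chi(s)\zeta'(1-s)=-\ell(s)\zeta(s)-\zeta'(s)$. Using it at $s-\delta$ we get
$$
F(s)=\frac{\chi(s-\delta)}{\chi(s)}\cdot\frac{\zeta(s+\delta)}{\zeta(s-\delta)}
\cdot\frac{LP_\nu(s)}{\ell(s-\delta)-LP_{-\nu}(s)} .
$$
For $|\sigma|\leq T$ and $T\leq t\leq 2T$, Stirling's formula gives
$$
\ell(s)=\frac{\Gamma'}{\Gamma}(s)-\log2\pi-\frac\pi2\tan\frac{\pi s}2=L+\O(1),
$$
and hence $\chi(s-\delta)/\chi(s)=\exp(\nu+\O(1/L))$. On $\sigma=2$ we have
$LP_{-\nu}(s)=\O(1)$, so the last fraction can be expanded as a geometric series.
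The lemma follows with
$$
A_k(s)=\frac{\chi(s-\delta)}{\chi(s)}\Bigl(\frac{L}{\ell(s-\delta)}\Bigr)^{k+1}.
$$
\end{proof}

\subsection{The multiplication operator}

Let $\Hs$ be the space of Dirichlet polynomials $Y(s)=\sum_{n\leq H}y_nn^{-s}$,
with inner product $\langle Y,Z\rangle=\sum y_n\overline{z_n}/n$ and norm
$\norm{\cdot}$. A Dirichlet series acts on $\Hs$ by multiplication, followed by
deletion of the terms with $n>H$. This action respects products, and we denote a
series and its operator by the same letter. The adjoint of $P_x$ is given by
\begin{equation}\label{eq:adjoint}
(P_x^*Z)_n=\frac1L\sum_{m\leq H/n}\frac{\Lambda(m)}{m^{1+x/L}}\,z_{mn} .
\end{equation}

\begin{lemma}\label{lem:norm}
Uniformly for $j\geq0$ and $x_1,\dots,x_j\in[-\nu,\nu]$, we have
$\norm{P_{x_1}\cdots P_{x_j}}\ll4^{-j}$. Consequently $\norm{F_k}\ll4^{-k}$.
\end{lemma}

\begin{proof}
Consider the norm given by
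$\norm{Y}_\circ^2=\sum|y_n|^2n^{-1-(2\nu+17)/L}$. It is equivalent to
$\norm\cdot$, uniformly in $T$. Since $\sum_{m\mid n}\Lambda(m)\leq L$ for
$n\leq H$, Cauchy's inequality gives
$$
|(P_xY)_n|^2\leq\frac1L\sum_{m\mid n}\Lambda(m)m^{2\nu/L}|y_{n/m}|^2 .
$$
Summing over $n$, we find for large $T$ that
$$
\norm{P_xY}_\circ^2\leq\norm Y_\circ^2\cdot\frac1L\sum_{m\geq2}
\frac{\Lambda(m)}{m^{1+17/L}}\leq\frac1{16}\norm Y_\circ^2 .
$$
This proves the first bound, and the second follows from \eqref{eq:Fk}.
\end{proof}

In view of Lemma~\ref{lem:expansion}, the operator which represents $F$ is
\begin{equation}\label{eq:Fo}
\Fo=e^\nu\sum_{k\geq0}F_k
=e^\nu\exp\Bigl(-\int_{-\nu}^{\nu}P_x\,\d x\Bigr)P_\nu(1-P_{-\nu})^{-1}.
\end{equation}

\subsection{The resonator}

We look for an element of $\Hs$ whose norm is increased by $\Fo^*$. For fixed
$\kappa\geq1$ define a multiplicative function $b$ by
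$$
\sum_{n\geq1}\frac{b(n)}{n^s}=\frac{\zeta(s+\kappa/L)}{\zeta(s)},
\qquad\text{so that}\qquad
b(p^j)=-(1-p^{-\kappa/L})\,p^{-(j-1)\kappa/L}\quad(j\geq1).
$$
It resembles the M\"obius function, except that small primes are damped:
\begin{equation}\label{eq:b}
|b(p^j)|\leq\min\Bigl(1,\frac{\kappa\log p}{L}\Bigr).
\end{equation}
For $g\in C[0,a]$ put
$$
Z_g(s)=\sum_{n\leq H}b(n)\,g\Bigl(\frac{\log n}{L}\Bigr)n^{-s}.
$$

\begin{lemma}\label{lem:size}
For fixed $\kappa$ and $g$,
$$
\lim_{T\to\infty}\norm{Z_g}^2
=|g(0)|^2+\frac\kappa2\int_0^a|g(u)|^2(1-e^{-2\kappa u})\,\d u .
$$
\end{lemma}

\begin{proof}
Fix $\xi>0$. Each of
$$
\sum_{n\geq1}\frac{b(n)^2}{n^{1+\xi/L}}\qquad\text{and}\qquad
\frac{\zeta(1+\xi/L)\,\zeta(1+(\xi+2\kappa)/L)}{\zeta(1+(\xi+\kappa)/L)^2}
$$
has logarithm $\sum_p(1-p^{-\kappa/L})^2p^{-1-\xi/L}+\O(L^{-2})$, as one sees
from the Euler products. The first therefore tends to
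$$
\frac{(\xi+\kappa)^2}{\xi(\xi+2\kappa)}
=1+\frac\kappa2\int_0^\infty e^{-\xi u}(1-e^{-2\kappa u})\,\d u .
$$
Now apply the continuity theorem for Laplace transforms
\cite[\S XIII.1]{Feller} to the measure with mass $b(n)^2/n$ at $\log n/L$. The
limiting measure has no atom at $a$, and the lemma follows.
\end{proof}

The action of $\Fo^*$ on these polynomials is described by the Volterra operators
\begin{align*}
K_{x,\kappa}\,g(u)&=\int_0^{a-u}e^{-xv}(1-e^{-\kappa v})\,g(u+v)\,\d v,\\
K_x\,g(u)&=\int_0^{a-u}e^{-xv}g(u+v)\,\d v
\end{align*}
on $C[0,a]$. They commute, and a product of $j$ of them with $|x|\leq\nu$ has
norm at most $e^\nu/j!$. So we may define, by convergent power series,
$$
V_\kappa=-e^\nu\exp\Bigl(\int_{-\nu}^{\nu}K_{x,\kappa}\,\d x\Bigr)
K_{\nu,\kappa}(1+K_{-\nu,\kappa})^{-1}.
$$

\begin{lemma}\label{lem:action}
For fixed $\kappa$ and $g\in C[0,a]$, we have
$\norm{\Fo^*Z_g-Z_{V_\kappa g}}\to0$ as $T\to\infty$. As $\kappa\to\infty$, the
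operator $V_\kappa$ tends in norm to $-e^\nu K_{1-\nu}$.
\end{lemma}

\begin{proof}
Take $Z=Z_g$ in \eqref{eq:adjoint}. We always have $|b(p^jn)|\leq|b(n)|$, so the
higher prime powers, and the primes dividing $n$, contribute
$$
\ll\frac{|b(n)|}{L}\Bigl(1+\sum_{p\mid n}\frac{\log p}p\Bigr)
\ll|b(n)|\frac{\log L}{L}.
$$
For the other primes $b(pn)=-(1-p^{-\kappa/L})b(n)$. Mertens' estimate
$\sum_{p\leq y}(\log p)/p=\log y+\O(1)$ and the uniform continuity of $g$ then give
$$
(P_x^*Z_g)_n=-b(n)\Bigl(K_{x,\kappa}\,g\Bigl(\frac{\log n}L\Bigr)+o(1)\Bigr)
$$
uniformly for $n\leq H$. By Lemma~\ref{lem:size},
$\sum_{n\leq H}b(n)^2/n\ll1$. Hence $P_x^*Z_g+Z_{K_{x,\kappa}g}$ tends to zero in
norm, and by induction so does
$$
P_{x_1}^*\cdots P_{x_j}^*Z_g-(-1)^jZ_{K_{x_1,\kappa}\cdots K_{x_j,\kappa}g}
$$
for fixed $x_1,\dots,x_j$. By Lemma~\ref{lem:norm} this difference has norm
$\O(4^{-j})$, uniformly in $T$, $j$ and the $x_i$. Expanding \eqref{eq:Fo} in a
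power series, we obtain the first assertion by dominated convergence.

Since $\norm{K_{x,\kappa}-K_x}\leq e^\nu/\kappa$ for $|x|\leq\nu$, the limit of
$V_\kappa$ is found by replacing each $K_{x,\kappa}$ by $K_x$. These operators
satisfy $K_x-K_y=(y-x)K_xK_y$, and so $\frac{\d}{\d y}K_y=-K_y^2$. It follows that
$\exp(\int_{-\nu}^yK_x\,\d x)K_y$ does not depend on $y$, whence
$$
\exp\Bigl(\int_{-\nu}^{\nu}K_x\,\d x\Bigr)K_\nu=K_{-\nu}.
$$
The same identity gives $K_{-\nu}=(1+K_{-\nu})K_{1-\nu}$, which completes the proof.
\end{proof}

\begin{proposition}\label{prop:resonator}
If $\vartheta(\nu)<\theta<a$, there are $\kappa\geq1$ and a smooth function $g$
with compact support in $(0,\theta)$ such that
$$
\lim_{T\to\infty}\norm{\Fo^*Z_g}>\lim_{T\to\infty}\norm{Z_g}>0 .
$$
\end{proposition}

\begin{proof}
Put $c=1-\nu$. By Lemmas \ref{lem:size} and \ref{lem:action}, for continuous
$g\neq0$,
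$$
\lim_{\kappa\to\infty}\lim_{T\to\infty}\frac{\norm{\Fo^*Z_g}^2}{\norm{Z_g}^2}
=\frac{e^{2\nu}\int_0^a|K_cg|^2\,\d u}{\int_0^a|g|^2\,\d u}.
$$
As $K_c$ is bounded on $L^2[0,a]$, it is enough to find a square-integrable $g$,
vanishing outside $[0,\theta]$, for which the right side exceeds $1$.

Let $\lambda=\sqrt{e^{2\nu}-c^2}$, and define $\phi\in(0,\pi)$ by
$\cos\phi=-ce^{-\nu}$, $\sin\phi=\lambda e^{-\nu}$. Then
$\vartheta(\nu)=\phi/\lambda$, so we can pick $\theta_1\leq\theta$ with
$\phi<\lambda\theta_1<\pi$. Let $h(u)=\sin\lambda(\theta_1-u)$ for
$0\leq u\leq\theta_1$ and $h(u)=0$ for $u>\theta_1$, and take $g=ch-h'$. Then
$K_cg=h$, and integration by parts gives
\begin{align*}
\int_0^ag^2\,\d u-e^{2\nu}\int_0^ah^2\,\d u
&=ch(0)^2-h(0)h'(0)\\
&=e^\nu\sin(\lambda\theta_1)\sin(\phi-\lambda\theta_1)<0 . \qedhere
\end{align*}
\end{proof}

\subsection{The number of poles}

For $Z\in\Hs$ write
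$$
M(Z)=\frac1H\int_T^{T+H}|Z(\tfrac12+\i t)|^4\,\d t .
$$

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\kappa$ and $g$ from Proposition~\ref{prop:resonator}, and let
$Z=Z_g/\norm{Z_g}$. Then $\norm{\Fo^*Z}-1\gg1$ and $M(Z)\ll M(Z_g)$ for large
$T$. Theorem~\ref{thm:contraction} below therefore gives
$$
N(\nu;T,H)\gg\frac{HL}{M(Z_g)} .
$$
The two bounds for $M(Z_g)$ in Lemma~\ref{lem:fourth} yield \eqref{eq:main} and
the conditional statement respectively.
\end{proof}

It remains to show that $\Fo$ is almost a contraction when $F$ has few poles, and
to bound the fourth moment. The first of these needs no hypothesis on the zeros.

\begin{theorem}\label{thm:contraction}
Let $0<\theta<a$, and let $Z\in\Hs$ have norm $1$ and coefficients supported on
$n\leq T^\theta$. Then
$$
\norm{\Fo^*Z}\leq1+\O\Bigl(\frac1L\Bigr)
+\O\biggl(\Bigl(\frac{M(Z)\,N(\nu;T,H)}{HL}\Bigr)^{1/4}\biggr).
$$
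\end{theorem}

\begin{proof}
We may suppose that $\Fo^*Z\neq0$. Let $Y=\Fo^*Z/\norm{\Fo^*Z}$. By
\eqref{eq:adjoint} its coefficients are also supported on $n\leq T^\theta$. Let
$D_k$ be the part of the series $F_k(s)Y(s)$ with $n\leq H$, and let
$D=e^\nu\sum_kD_k=\Fo Y$. Then
\begin{equation}\label{eq:D}
\langle D,Z\rangle=\norm{\Fo^*Z},\qquad \norm{D_k}\ll4^{-k},
\end{equation}
and $D_k=0$ unless $2^{k+1}\leq H$. In what follows, an integral without limits is
taken over $T_1\leq t\leq T_2$, with functions of $s$ evaluated at $1/2+\i t$.

\subsubsection{The weight}
Put $\Delta=H/L^2$ and
$$
W(s)=\frac1{\Delta\sqrt\pi}\int_{T+H/4}^{T+3H/4}
\exp\Bigl(\frac{(s-1/2-\i\tau)^2}{\Delta^2}\Bigr)\d\tau,
\qquad w(t)=W(\tfrac12+\i t).
$$
Then $0\leq w\leq1$, $\int_{-\infty}^\infty w\,\d t=H/2$, and
$|W(s)|\leq e\,w(t)$ for $|\sigma-1/2|\leq\Delta$. If $t$ is at distance $r$ from
$[T+H/4,T+3H/4]$, then $w(t)\leq\exp(-r^2/\Delta^2)$. In particular
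\begin{equation}\label{eq:ends}
W(\sigma+\i T_1),\ W(\sigma+\i T_2)\ll\exp(-L^4/25),
\qquad|\sigma-\tfrac12|\leq\Delta .
\end{equation}
For real $x$ we have
$|\int_{-\infty}^\infty w(t)e^{-\i xt}\d t|\leq H\exp(-\Delta^2x^2/4)$. Also
$|\log(n/m)|\geq T^{-\theta}/2$ when $m\leq T^\theta$ and $n\neq m$. As
$\theta<a$, only the diagonal terms survive in the following integrals, and up to
negligible errors
\begin{equation}\label{eq:diagonal}
\int D\overline Zw\,\d t=\frac H2\norm{\Fo^*Z},\qquad
\int|Y|^2w\,\d t=\int|Z|^2w\,\d t=\frac H2 .
\end{equation}

\subsubsection{Cancelling the poles}
Let $\eta=(a-\theta)/2$ and $J=\lfloor\eta HL/2\pi\rfloor$. Let $E$ be the
$J$-dimensional space of functions
$$
\omega(s)=\sum_{0\leq j<J}c_je^{-2\pi j(s-1/2)/H},
$$
with the inner product for which these exponentials are orthonormal. Let $E_0$
consist of those $\omega$ for which $\omega F$ is analytic on $\Rc$. By
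Lemma~\ref{lem:poles} its codimension is at most $N(\nu;T,H)$. Define
$$
q(t)=\frac1J\sum_\omega|\omega(\tfrac12+\i t)|^2,
$$
where $\omega$ runs over an orthonormal basis of $E_0$. The same expression formed
with an orthonormal basis of $E$ is identically $1$, and each unit vector of $E$
has mean square $1$ over $[T,T+H]$. Hence
\begin{equation}\label{eq:q}
0\leq q\leq1,\qquad
\int(1-q)\,\d t\leq\frac{H\,N(\nu;T,H)}J\ll\frac{N(\nu;T,H)}L .
\end{equation}

\subsubsection{Moving the contour}
For an entire function $G$ write $\widetilde G(s)=\overline{G(1-\overline s)}$,
which equals $\overline{G(s)}$ on the critical line. Let $\omega\in E_0$ be a unit
vector, and integrate the analytic function
$$
FY\widetilde Z\,\omega\widetilde\omega\,W
$$
around $\Rc$. The factors $Y$, $\widetilde Z$, $\omega$, $\widetilde\omega$ are
$\ll T^{\O(1)}$ there, so by Lemma~\ref{lem:poles} and \eqref{eq:ends} the
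horizontal sides are negligible. On $\sigma=2$ we insert
Lemma~\ref{lem:expansion}, and split the series $F_k(s)Y(s)$ into $D_k$ and the
sum $R_k$ of its terms with $n>H$.

Every term of $R_k\widetilde Z\omega\widetilde\omega$ is a constant times
$e^{-xs}$, with
$$
x\geq aL-\theta L-\eta L=\eta L\geq1 .
$$
On $\sigma=2$ the absolute values of these terms add up to at most
$T^{\O(1)}(C/L)^k$. We move each term, multiplied by $A_kW$, to the line
$\sigma=\Delta$. The new vertical segment gains a factor $e^{-(\Delta-2)}$, and
the horizontal segments are controlled by \eqref{eq:ends}. Since $A_k\ll2^k$,
the total over all terms and all $k$ is negligible.

The finite sum $\sum_kA_kD_k$ is moved back to the critical line, again at a
negligible cost. All these estimates are uniform in $\omega$. Summing over the
basis of $E_0$ and dividing by $J$, we find that
$$
\int\Bigl(\sum_kA_kD_k\Bigr)\overline Zqw\,\d t-\int FY\overline Zqw\,\d t
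$$
is negligible. Only $k\ll L$ occur, and for these \eqref{eq:Ak} gives
$A_k=e^\nu+\O((k+1)/L)$. By \eqref{eq:MV} and \eqref{eq:D}, replacing
$\sum_kA_kD_k$ by $D$ changes the first integral by $\O(H/L)$. In the second
integral $|Fq|\leq1$, so Cauchy's inequality and \eqref{eq:diagonal} give
\begin{equation}\label{eq:good}
\Bigl|\int D\overline Zqw\,\d t\Bigr|\leq\frac H2+\O\Bigl(\frac HL\Bigr).
\end{equation}
On the other hand, by H\"older's inequality, \eqref{eq:MV} and \eqref{eq:q},
\begin{align*}
\Bigl|\int D\overline Z(1-q)w\,\d t\Bigr|
&\leq\Bigl(\int|D|^2\d t\Bigr)^{1/2}\Bigl(\int|Z|^4\d t\Bigr)^{1/4}
\Bigl(\int(1-q)\,\d t\Bigr)^{1/4}\\
&\ll H\Bigl(\frac{M(Z)\,N(\nu;T,H)}{HL}\Bigr)^{1/4}.
\end{align*}
Adding this to \eqref{eq:good} and comparing with \eqref{eq:diagonal} proves the
theorem.
\end{proof}

\subsubsection{Bounding the fourth moment}

The damping of the small primes, and the Riemann Hypothesis, are needed only here.

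\begin{lemma}\label{lem:fourth}
Fix $\kappa\geq1$ and a smooth $g$ with compact support in $(0,\theta)$, where
$\theta<a$. Then $M(Z_g)\ll1+T^{2\theta}/H$. On the Riemann Hypothesis,
$M(Z_g)\ll1$.
\end{lemma}

\begin{proof}
The polynomial $Z_g^2$ has length at most $T^{2\theta}$, and its coefficients are
$\ll B(n)$, where $B=|b|*|b|$. By \eqref{eq:b},
$B(p^j)\leq(j+1)\kappa(\log p)/L$, so
$$
\sum_{n\leq T^2}\frac{B(n)^2}n
\leq\prod_{p\leq T^2}\Bigl(1+\O\Bigl(\frac{(\log p)^2}{pL^2}\Bigr)\Bigr)\ll1 .
$$
The first bound now follows from \eqref{eq:MV}.

Assume the Riemann Hypothesis, and put
$$
Q(t)=\frac{\zeta(1/2+(1+\kappa)/L+\i t)}{\zeta(1/2+1/L+\i t)},\qquad
\Phi(\alpha,t)=\sum_\gamma\frac{\alpha^2}{\alpha^2+(t-\gamma)^2},
$$
the sum being over the ordinates of the nontrivial zeros of $\zeta$. For
$0<\alpha\leq1/4$ and real $t$, the Hadamard product gives
$$
\Re\frac{\zeta'}{\zeta}(\tfrac12+\alpha+\i t)
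=\frac{\Phi(\alpha,t)}\alpha-\frac12\log(|t|+2)+\O(1).
$$
We integrate over $1/L\leq\alpha\leq(1+\kappa)/L$. Since $\Phi$ increases with
$\alpha$,
\begin{equation}\label{eq:Q}
\log|Q(t)|\leq\log(1+\kappa)\,\Phi(\alpha,t)+\O(1)
\qquad\text{for every }\alpha\geq\frac{1+\kappa}L .
\end{equation}
As $\Phi(1,t)\ll\log(|t|+2)$, this shows in particular that
$Q(t)\ll(|t|+2)^{\O(1)}$.

We claim that
\begin{equation}\label{eq:Q4}
\int_I|Q(t)|^4\,\d t\ll H,\qquad I=[T-H/2,T+2H].
\end{equation}
We use an inequality of Selberg \cite{Selberg}; see also \cite[\S14.21]{Titch}.
On the Riemann Hypothesis, for $t>2$, $4\leq X\leq t^2$ and $\alpha=1/\log X$,
$$
\Phi(\alpha,t)\ll\frac{\log t}{\log X}
+\frac1{\log X}\Bigl|\sum_{n<X^2}\frac{\Lambda_X(n)}{n^{1/2+\alpha+\i t}}\Bigr|,
$$
where the weights $\Lambda_X(n)$ do not depend on $t$ and satisfy
$0\leq\Lambda_X\leq\Lambda$. Take $X=H^{1/(2j)}$, where $j$ is an integer with
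$1+\kappa\leq j\leq j_1:=\lfloor\log H/\log16\rfloor$. The higher prime powers
contribute $\O(1)$ to the right side, so \eqref{eq:Q} gives, for $t\in I$,
$$
\log|Q(t)|\leq C_1\bigl(j+|S_j(t)|\bigr),\qquad
S_j(t)=\frac1{\log X}\sum_{p<X^2}\frac{\Lambda_X(p)}{p^{1/2+\alpha+\i t}} ,
$$
with $C_1$ independent of $j$. The polynomial $S_j^j$ has length at most $H$, and
so by \eqref{eq:MV}
$$
\int_I|S_j|^{2j}\d t\ll H\,j!\,
\Bigl(\sum_{p<X^2}\frac{(\log p)^2}{p(\log X)^2}\Bigr)^j\leq H(C_2j)^j
$$
for an absolute constant $C_2$. Therefore $\log|Q|\leq2C_1j$ on $I$, apart from a
set of measure $\O(H(C_2/j)^j)$. Moreover $\log|Q|\leq\O(j_1)$ on all of $I$,
because $j_1\asymp L$. Hence the integral in \eqref{eq:Q4} is
$\ll H\sum_{j\geq1}e^{\O(j)}j^{-j}\ll H$, as claimed.

Finally let $G(z)=\int_0^\theta g(u)e^{zu}\d u$. For $\Re z\geq1$ we have
$G(z)\ll_A e^{\theta\Re z}|z|^{-A}$ for every $A$. For $s=1/2+\i t$ with
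$T\leq t\leq T+H$, Mellin inversion gives
$$
Z_g(s)=\frac1{2\pi\i}\int_{\Re z=L}G(z)\,
\frac{\zeta(s+(z+\kappa)/L)}{\zeta(s+z/L)}\,\d z .
$$
The Riemann Hypothesis allows us to move the line to $\Re z=1$. The only pole
crossed is at $z=L(1-s)-\kappa$, and its residue is negligible. By the polynomial
bound for $Q$, so is the part of the new line at distance more than $H$ from the
real axis. Thus
$$
Z_g(\tfrac12+\i t)=\frac1{2\pi}\int_{-H}^HG(1+\i v)\,
Q\Bigl(t+\frac vL\Bigr)\d v+\O(1),
$$
and Minkowski's inequality together with \eqref{eq:Q4} gives $M(Z_g)\ll1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAK} V.M. Adamyan, D.Z. Arov and M.G. Krein,
\emph{Analytic properties of Schmidt pairs for a Hankel operator and the
generalized Schur--Takagi problem}, Math. USSR-Sb. \textbf{15} (1971), 31--73.

\bibitem{AF} L. Alp\"oge and R. Furman,
\emph{More than two thirds of the zeta zeros are simple and on the critical line},
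arXiv:2608.13637.

\bibitem{Berndt} B.C. Berndt,
\emph{The number of zeros for $\zeta^{(k)}(s)$},
J. London Math. Soc. (2) \textbf{2} (1970), 577--580.

\bibitem{BH} A. Bondarenko and W. Heap,
\emph{Half-sized gaps between zeros of the Riemann zeta function},
arXiv:2610.26038.

\bibitem{CGG} J.B. Conrey, A. Ghosh and S.M. Gonek,
\emph{A note on gaps between zeros of the zeta function},
Bull. London Math. Soc. \textbf{16} (1984), 421--424.

\bibitem{DFFHMP} E. Due\~nez, D.W. Farmer, S. Froehlich, C.P. Hughes,
F. Mezzadri and T. Phan,
\emph{Roots of the derivative of the Riemann zeta function and of characteristic
polynomials}, Nonlinearity \textbf{23} (2010), 2599--2621.

\bibitem{DPC} B. Durkan and A. Pearce-Crump,
\emph{Small and large gaps between zeros of Dirichlet $L$-functions},
arXiv:2610.28527.

\bibitem{FK} D.W. Farmer and H. Ki,
\emph{Landau--Siegel zeros and zeros of the derivative of the Riemann zeta
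function}, Adv. Math. \textbf{230} (2012), 2048--2064.

\bibitem{Feller} W. Feller,
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~II,
2nd ed., Wiley, 1971.

\bibitem{Feng} S. Feng,
\emph{A note on the zeros of the derivative of the Riemann zeta function near the
critical line}, Acta Arith. \textbf{120} (2005), 59--68.

\bibitem{Ki} H. Ki,
\emph{The zeros of the derivative of the Riemann zeta function near the critical
line}, Int. Math. Res. Not. (2008), rnn064.

\bibitem{LM} N. Levinson and H.L. Montgomery,
\emph{Zeros of the derivatives of the Riemann zeta-function},
Acta Math. \textbf{133} (1974), 49--65.

\bibitem{Mez} F. Mezzadri,
\emph{Random matrix theory and the zeros of $\zeta'(s)$},
J. Phys. A \textbf{36} (2003), 2945--2962.

\bibitem{MO} H.L. Montgomery and A.M. Odlyzko,
\emph{Gaps between zeros of the zeta function},
Colloq. Math. Soc. J\'anos Bolyai \textbf{34} (1984), 1079--1106.

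\bibitem{MV} H.L. Montgomery and R.C. Vaughan,
\emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{Rad} M. Radziwi\l\l,
\emph{Gaps between zeros of $\zeta(s)$ and the distribution of zeros of
$\zeta'(s)$}, Adv. Math. \textbf{257} (2014), 6--24.

\bibitem{Selberg} A. Selberg,
\emph{On the remainder in the formula for $N(T)$, the number of zeros of
$\zeta(s)$ in the strip $0<t<T$}, Avh. Norske Vid. Akad. Oslo I (1944), no.~1.

\bibitem{Sound} K. Soundararajan,
\emph{The horizontal distribution of zeros of $\zeta'(s)$},
Duke Math. J. \textbf{91} (1998), 33--59.

\bibitem{Speiser} A. Speiser,
\emph{Geometrisches zur Riemannschen Zetafunktion},
Math. Ann. \textbf{110} (1935), 514--521.

\bibitem{Titch} E.C. Titchmarsh,
\emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by
D.R. Heath-Brown, Oxford University Press, 1986.

\bibitem{Zhang} Y. Zhang,
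\emph{On the zeros of $\zeta'(s)$ near the critical line},
Duke Math. J. \textbf{110} (2001), 555--572.

\end{thebibliography}

\end{document}
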